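\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,bbm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\G}{\mathscr{G}(n,\{p_{ij}\})}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\blam}{\bm{\lambda}}

\begin{document}

\title{Joint Degree Counts in an Inhomogeneous Random Graph by Vertex Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
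For random graphs with independent edges of unequal probabilities, Lin and Reinert bounded the distance between a vector of degree counts and a multivariate normal vector. We give a short, self-contained proof of their theorem, with a smaller bound. Their size-biased coupling is replaced by the deletion of a vertex, and their analysis of covariances by a count of the terms which one edge can alter. Vertex deletion also yields their Poisson process approximation for large degrees, with the same bound and without the Stein-Chen method.
\end{abstract}

\section{Introduction}

A network is often summarised by the numbers of its vertices of each degree. These counts all come from one graph, and so comparing them with a model requires their joint distribution. We consider the model $\G$ on $V=\{1,\ldots,n\}$, $n\ge2$, in which distinct vertices $u$ and $v$ are adjacent, written $u\sim v$, with probability $p_{uv}$, independently for different pairs; we set $p_{vv}=0$. Let $D(v)$ be the degree of $v$. For distinct $d_1,\ldots,d_p\in\{0,\ldots,n-1\}$, our object is the vector $\bW=(W_1,\ldots,W_p)$, where
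\[
W_i:=\sum_{v\in V}X_{v,i},\qquad X_{v,i}:=\ind(D(v)=d_i).
\]

When all edge probabilities are equal, Barbour, Karo\'nski and Ruci\'nski \cite{bkr} give a normal approximation for a single count; their method is extended to vectors in \cite{raic}. Goldstein and Rinott \cite{gr} treat $\bW$ by a size-biased coupling. Krokowski and Th\"ale \cite{kt} deduce a version of that result, for test functions with four derivatives, from a second-order Poincar\'e inequality which they prove by discrete Malliavin calculus.

For general $\G$, Lin and Reinert \cite[Theorem 3.1]{lr} give an explicit bound for test functions with three derivatives, and we know of no other proof of it. Most of their work goes into two steps. They first construct a coupling which forces a chosen vertex to have degree $d_i$, by adding or removing edges with suitable non-uniform probabilities. They then bound the variance of the conditional mean of the resulting change in $\bW$, through covariances indexed by up to four vertices.

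Here both steps are avoided. Deleting a vertex makes the rest of the graph independent of its degree, whatever the $p_{uv}$ may be. The quantity whose variance is needed then has one bounded term for each vertex and two for each edge, and its variance can be bounded by counting these terms.

The tools are known ones. Vertex deletion is used for degree counts in \cite{bkr}, together with a second level of deletion which we do not need; it is an instance of the Stein couplings of Chen and R\"ollin \cite{cr}. R\"ollin \cite[Lemma 2.1]{roellin} combines such couplings with Gaussian interpolation, and our calculation leading to \eqref{interp} follows his. The idea of controlling the variance term in Stein's method by the Efron-Stein inequality \cite{es,steele} is taken from Chatterjee \cite{chatterjee}. Our contribution is the observation that together they give the whole of the inhomogeneous theorem, constants included, with little computation. We prove what we use, apart from Taylor's theorem and Gaussian integration by parts.

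Section \ref{coupling} describes the coupling. In Section \ref{approximations} we state the normal approximation, Theorem \ref{mvn}, and the Poisson process approximation, Theorem \ref{poisson}. The proofs are collected in Section \ref{proofs}.

\section{A Deletion Coupling for Vertex Degrees}\label{coupling}

As in \cite{lr}, we write $q_{v,d}:=\PP(D(v)=d)$, $\mu_v:=\sum_u p_{uv}$ and
\[
M:=\max\Big\{\sum_v\mu_v,\ \sum_v\mu_v^3\Big\}.
\]
The mean vector of $\bW$ is $\blam=(\lambda_i)$ and its covariance matrix is $\Sigma=(\sigma_{ij})$. We put $\bar X_{v,i}:=X_{v,i}-q_{v,d_i}$.

\begin{constr}\label{delete}
For $v\in V$, remove $v$ and the edges at $v$ from $\G$. In the remaining graph, let $D^{(v)}(u)$ be the degree of $u$, and let $\bW^{(v)}$ be the vector of counts of the degrees $d_1,\ldots,d_p$. Set $\bR_v:=\bW-\bW^{(v)}$.
\end{constr}

Each neighbour of $v$ loses one edge, so the coordinates of $\bR_v$ are
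\begin{equation}\label{R}
R_{v,j}=X_{v,j}+\sum_{u:\,u\sim v}\big\{\ind(D(u)=d_j)-\ind(D(u)=d_j+1)\big\}.
\end{equation}
Since $\bar X_{v,i}$ has mean zero and is independent of $\bW^{(v)}$, every $f:\R^p\to\R$ satisfies
\begin{equation}\label{identity}
\E\big[(W_i-\lambda_i)f(\bW)\big]=\sum_v\E\big[\bar X_{v,i}\{f(\bW)-f(\bW-\bR_v)\}\big].
\end{equation}
Expanding the right-hand side to first order leads to the variables
\[
T_{ij}:=\sum_v\bar X_{v,i}R_{v,j}.
\]

\begin{lem}\label{Tlemma}
For all $i$ and $j$ we have $\E T_{ij}=\sigma_{ij}$ and $\Var T_{ij}\le160M$.
\end{lem}

\section{Normal and Poisson Approximations}\label{approximations}

\subsection{Multivariate Normal Approximation for the Degree Counts}

Abbreviate $\bar p_v:=\mu_v/(n-1)$ and $\gamma_{v,i}:=q_{v,d_i-1}-q_{v,d_i}$. The approximating covariance matrix $\Sigma_0=(\sigma^0_{ij})$ of \cite{lr} is given by
\[
\sigma^0_{ij}:=\ind(i=j)\lambda_i-\sum_vq_{v,d_i}q_{v,d_j}+\sum_{v,w}\sqrt{\bar p_v\bar p_w}\,\gamma_{v,i}\gamma_{w,j}.
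\]
The bound involves
\begin{align*}
S&:=\max_{i,j}\Big\{4\sum_{v,w}p_{vw}^2+\sum_v\sum_{w\ne v}\big|p_{vw}-\sqrt{\bar p_v\bar p_w}\big|\,|\gamma_{v,i}\gamma_{w,j}|+\sum_v\bar p_v|\gamma_{v,i}\gamma_{v,j}|\Big\},\\
\tau&:=\Big[\sum_v\big(\min_iq_{v,d_i}\big)\Big(1-\sum_iq_{v,d_i}\Big)\Big]^{-1/2}.
\end{align*}
We assume that $\tau<\infty$, as otherwise there is nothing to prove. For $h:\R^p\to\R$, let $\|D^kh\|$ be the largest of the supremum norms of its partial derivatives of order $k$, and let $Nh$ be its expectation under the standard normal distribution on $\R^p$.

\begin{thm}\label{mvn}
If $h:\R^p\to\R$ has bounded partial derivatives up to order $3$, then
\begin{align}
\big|\E h\big(\Sigma_0^{-1/2}(\bW-\blam)\big)-Nh\big|
&\le\frac{p^3}{2}\tau^2\|D^2h\|\big(13\sqrt M+S\big)\nonumber\\
&\quad+\frac{p^{9/2}}{3}\tau^3\|D^3h\|\Big\{M+\sum_{i=1}^p\lambda_i\big(d_i+\tfrac12\big)\Big\}.\label{main}
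\end{align}
\end{thm}

\begin{rem}
Theorem 3.1 of \cite{lr} bounds the same quantity, under the same assumptions, by
\[
p^3\tau^2\|D^2h\|\Big(\sum_{i=1}^pB_i+S\Big)+\frac{p^5}{3}\tau^3\|D^3h\|\Big\{M+\sum_{i=1}^p\lambda_i(d_i+1)^2\Big\},
\]
where
\[
B_i=128\Big\{(10+6d_i^2)M+(d_i^2+2)\sum_{u,v}p_{uv}^2(3M+1)\Big\}^{1/2}.
\]
This follows from \eqref{main} term by term, because $13\sqrt M\le B_1$ and $d_i+\frac12\le(d_i+1)^2$. In \cite{lr} the indices $i,j$ in $S$ are left free, and $S$ serves as a bound for each entry of $\Sigma-\Sigma_0$. We have therefore taken the maximum; summing over the indices would give a weaker statement.
\end{rem}

\begin{rem}
The term $S$ is only the cost of using $\Sigma_0$ in place of $\Sigma$. If the dimension $p$ is fixed and $M=O(n)$, then Theorem \ref{general} below, with $C=\Sigma$, shows that $n^{-1/2}(\bW-\blam)$ is within $O(n^{-1/2})$, for smooth test functions, of the centred normal distribution with covariance matrix $\Sigma/n$. The individual $p_{uv}$ need not be small. The estimate is uniform in the chosen degrees, since $\sum_i\lambda_id_i\le M$ and $\sum_i\lambda_i\le n$.
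\end{rem}

\subsection{Poisson Process Approximation for the Large Degrees}

For a threshold $m\in\{0,\ldots,n-1\}$, let $\Xi_m$ be the point process on $V\times\{m,\ldots,n-1\}$ with one point at $(v,D(v))$ for each $v$ such that $D(v)\ge m$. Let $\Theta_m$ be the Poisson process on the same set with intensity $q_{v,d}$ at $(v,d)$. The next two statements are Theorem 3.6 and Corollary 3.7 of \cite{lr}; $d_{TV}$ stands for total variation distance.

\begin{thm}\label{poisson}
We have $d_{TV}(\mathcal L(\Xi_m),\mathcal L(\Theta_m))\le b_{m,1}+b_{m,2}$, where
\begin{align*}
b_{m,1}&:=\sum_v\PP(D(v)\ge m)^2,\\
b_{m,2}&:=2\sum_v\sum_{u\ne v}\PP(D(v)\ge m)\,\PP(D^{(v)}(u)\ge m-1).
\end{align*}
\end{thm}

Applying the map $\xi\mapsto(\sum_{d}d\,\xi\{(v,d)\},\,v\in V)$ to both processes cannot increase their distance, which gives the following.

\begin{coro}
The truncated degree sequence $(D(v)\ind(D(v)\ge m),\,v\in V)$ is within total variation distance $b_{m,1}+b_{m,2}$ of $(\sum_{d=m}^{n-1}d\,Y_{v,d},\,v\in V)$, where the $Y_{v,d}$ are independent Poisson variables with means $q_{v,d}$.
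\end{coro}

\begin{rem}
The proof shows that $b_{m,1}+b_{m,2}$ is at least the square of the expected number of points. The bound is thus small only when both processes are usually empty, which explains why an elementary argument suffices.
\end{rem}

\section{Proofs}\label{proofs}

The $k$th factorial moment of $D(v)$ is at most $\mu_v^k$. Hence $\E D(v)^2\le\mu_v+\mu_v^2$ and $\E D(v)^3\le\mu_v+3\mu_v^2+\mu_v^3$. As $2\mu_v^2\le\mu_v+\mu_v^3$, it follows that
\begin{equation}\label{moments}
\sum_v\E D(v)^2\le2M\qquad\text{and}\qquad\sum_v\E D(v)^3\le5M.
\end{equation}

For a function $F$ of the graph and a pair $e=\{a,b\}$, let $\Delta_eF$ be the value of $F$ with $e$ present minus its value with $e$ absent. The Efron-Stein inequality reads
\begin{equation}\label{ES}
\Var F\le\sum_ep_e(1-p_e)\,\E(\Delta_eF)^2.
\end{equation}
To see this, reveal the edge indicators $I_e$ one at a time. The martingale increments of $F$ are $(I_e-p_e)\E[\Delta_eF\mid I_{e'},\,e'<e]$, and \eqref{ES} follows from their orthogonality and Jensen's inequality.

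\begin{proof}[\textbf{Proof of Lemma \ref{Tlemma}}]
Taking $f(\bW)=W_j$ in \eqref{identity} gives $\E T_{ij}=\sigma_{ij}$.

By \eqref{R}, $T_{ij}$ is a sum with one term for each vertex and one for each ordered pair of adjacent vertices. Each term lies in $[-1,1]$ and is a function of the degrees of its own vertices. Inserting the edge $\{a,b\}$ therefore changes or creates only terms which involve $a$ or $b$. There are at most $2D^{(b)}(a)+2D^{(a)}(b)+4$ of these, so
\[
|\Delta_{\{a,b\}}T_{ij}|\le4\big(D^{(b)}(a)+1\big)+4\big(D^{(a)}(b)+1\big).
\]
Since $p_{ab}\,\E(D^{(b)}(a)+1)^2=\E[\ind(a\sim b)D(a)^2]$, we obtain from \eqref{ES} and \eqref{moments} that
\[
\Var T_{ij}\le32\sum_a\sum_{b\ne a}p_{ab}\,\E\big(D^{(b)}(a)+1\big)^2=32\sum_a\E D(a)^3\le160M.\qedhere
\]
\end{proof}

We next compare $\bW-\blam$ with an arbitrary centred normal vector. Theorem \ref{mvn} will follow by a change of variables.

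\begin{thm}\label{general}
Let $\bZ$ be a centred normal vector in $\R^p$ with covariance matrix $C=(c_{ij})$, and let $g\in C^3(\R^p)$ have bounded partial derivatives up to order $3$. Then
\begin{align*}
|\E g(\bW-\blam)-\E g(\bZ)|
&\le\frac12\|D^2g\|\sum_{i,j}\big(13\sqrt M+|\sigma_{ij}-c_{ij}|\big)\\
&\quad+\frac{p^3}{3}\|D^3g\|\Big\{M+\sum_i\lambda_i\big(d_i+\tfrac12\big)\Big\}.
\end{align*}
\end{thm}

\begin{proof}[\textbf{Proof of Theorem \ref{general}}]
Subscripts on $g$ denote partial derivatives, and $\|\bR_v\|:=\max_j|R_{v,j}|$. Take $\bZ$ independent of the graph and put $\bU_t:=t(\bW-\blam)+\sqrt{1-t^2}\,\bZ$. Gaussian integration by parts, $\E[Z_if(\bZ)]=\sum_jc_{ij}\E\,\partial_jf(\bZ)$, gives for $0<t<1$ that
\[
\frac{d}{dt}\E g(\bU_t)=\sum_i\E\big[(W_i-\lambda_i)g_i(\bU_t)\big]-t\sum_{i,j}c_{ij}\E g_{ij}(\bU_t).
\]
By \eqref{identity}, applied conditionally on $\bZ$, and Taylor's theorem at $\bU_t$, the first sum equals
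\[
\sum_{i}\sum_v\E\big[\bar X_{v,i}\{g_i(\bU_t)-g_i(\bU_t-t\bR_v)\}\big]=t\sum_{i,j}\E\big[T_{ij}g_{ij}(\bU_t)\big]+r(t),
\]
where $|r(t)|\le\frac12t^2p^3\|D^3g\|\sum_v\E\|\bR_v\|^2$ because $|\bar X_{v,i}|\le1$. Integrating over $t$,
\begin{equation}\label{interp}
|\E g(\bW-\blam)-\E g(\bZ)|\le\frac12\|D^2g\|\sum_{i,j}\E|T_{ij}-c_{ij}|+\frac{p^3}{6}\|D^3g\|\sum_v\E\|\bR_v\|^2.
\end{equation}
Lemma \ref{Tlemma} gives $\E|T_{ij}-c_{ij}|\le13\sqrt M+|\sigma_{ij}-c_{ij}|$. By \eqref{R}, $\|\bR_v\|$ is at most $D(v)+1$ if $D(v)\in\{d_1,\ldots,d_p\}$, and at most $D(v)$ otherwise. Thus, by \eqref{moments},
\[
\sum_v\E\|\bR_v\|^2\le2M+\sum_i\lambda_i(2d_i+1).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{mvn}}]
Mollifying $h$ does not increase $\|D^kh\|$, so we may assume that $h$ is smooth. We apply Theorem \ref{general} with $C=\Sigma_0$ and $g(\bx)=h(\Sigma_0^{-1/2}\bx)$, for which $\E g(\bZ)=Nh$. This gives \eqref{main} once we check that $\Sigma_0$ is positive definite and that
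\begin{equation}\label{two}
\|D^kg\|\le(\sqrt p\,\tau)^k\|D^kh\|\qquad\text{and}\qquad|\sigma_{ij}-\sigma^0_{ij}|\le S.
\end{equation}

The last sum in the definition of $\sigma^0_{ij}$ contributes a square to $\bx^T\Sigma_0\bx$. Dropping it and using the Cauchy-Schwarz inequality,
\begin{align*}
\bx^T\Sigma_0\bx&\ge\sum_v\Big\{\sum_iq_{v,d_i}x_i^2-\Big(\sum_iq_{v,d_i}x_i\Big)^2\Big\}\\
&\ge\sum_v\Big(1-\sum_iq_{v,d_i}\Big)\sum_iq_{v,d_i}x_i^2\ \ge\ \tau^{-2}\sum_ix_i^2.
\end{align*}
So $\Sigma_0$ is positive definite, and each column of $\Sigma_0^{-1/2}$ has Euclidean norm at most $\tau$, hence $\ell^1$-norm at most $\sqrt p\,\tau$. The chain rule gives the first part of \eqref{two}.

For the second part, the definition of $\Sigma_0$ shows that
\begin{equation}\label{diff}
\sigma_{ij}-\sigma^0_{ij}=\sum_v\sum_{w\ne v}\Cov(X_{v,i},X_{w,j})-\sum_{v,w}\sqrt{\bar p_v\bar p_w}\,\gamma_{v,i}\gamma_{w,j}.
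\end{equation}
For $w\ne v$, define $\gamma^{(w)}_{v,i}$ like $\gamma_{v,i}$, but with $D^{(w)}(v)$ in place of $D(v)$; all these numbers lie in $[-1,1]$. Given whether or not $v\sim w$, the two degrees are independent, and this conditioning yields
\[
\Cov(X_{v,i},X_{w,j})=p_{vw}(1-p_{vw})\gamma^{(w)}_{v,i}\gamma^{(v)}_{w,j},\qquad
\big|(1-p_{vw})\gamma^{(w)}_{v,i}-\gamma_{v,i}\big|\le p_{vw}.
\]
The same inequality for $w$ and $j$ gives $|\gamma^{(v)}_{w,j}-\gamma_{w,j}|\le2p_{vw}$. Therefore
\[
\big|\Cov(X_{v,i},X_{w,j})-p_{vw}\gamma_{v,i}\gamma_{w,j}\big|\le3p_{vw}^2.
\]
Substituting in \eqref{diff}, and separating the terms with $w=v$ in its last sum, we find that $|\sigma_{ij}-\sigma^0_{ij}|\le S$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{poisson}}]
Let $K$ be the number of points of $\Xi_m$ and let $\Lambda:=\E K$. The distance to be bounded is the sum of $\big(\PP(\Xi_m=\xi)-\PP(\Theta_m=\xi)\big)^+$ over all configurations $\xi$. The empty configuration contributes at most $\E\binom K2$, because $\PP(K=0)\le1-\Lambda+\E\binom K2$ and $e^{-\Lambda}\ge1-\Lambda$. A single point at $(v,d)$ contributes at most $q_{v,d}(1-e^{-\Lambda})\le q_{v,d}\Lambda$. The remaining configurations together contribute at most $\PP(K\ge2)\le\E\binom K2$. The distance is thus at most
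\begin{align*}
\Lambda^2+\E K(K-1)=b_{m,1}+\sum_v\sum_{u\ne v}\big\{&\PP(D(v)\ge m)\,\PP(D(u)\ge m)\\
&+\PP(D(v)\ge m,\,D(u)\ge m)\big\}.
\end{align*}
The event $\{D(u)\ge m\}$ is contained in $\{D^{(v)}(u)\ge m-1\}$, which is independent of $D(v)$. Each of the two terms in braces is therefore at most $\PP(D(v)\ge m)\PP(D^{(v)}(u)\ge m-1)$, and the double sum is at most $b_{m,2}$.
\end{proof}

\end{document}
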